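# A short proof that the randomly twisted hypercube mixes in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baran and Šarković proved that the simple and lazy random walks on the randomly twisted hypercube with $2^n$ vertices have mixing time of order $n$ and no cutoff. We give a short, self-contained proof based on one trace bound and one variance computation. Only the last matching needs to be random, so the theorem extends to the duplicube and to the other dependent versions of the model. We also recover the order of the cover time and show that the chromatic number has order $n/\log n$.

## 1. Introduction

A *twisted $0$-cube* is a single vertex. A *twisted $n$-cube* consists of two disjoint twisted $(n-1)$-cubes, its *halves*, joined by a perfect matching. It is an $n$-regular graph on $N=2^n$ vertices. We call the $2^{n-k}$ twisted $k$-cubes used in its construction its *$k$-blocks*. The *randomly twisted hypercube* $G^{(n)}$ of Dudek et al. [6] is obtained by choosing all the matchings uniformly and independently.

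The simple random walk has transition matrix $P=A/n$, where $A$ is the adjacency matrix. The lazy walk has transition matrix $(I+P)/2$. If $R$ is either of these matrices, put
$$
\Delta(t)=\max_x\frac12\sum_y\Big|R^t(x,y)-\frac1N\Big|,
\qquad t_{\rm mix}(\varepsilon)=\inf\{t:\Delta(t)\le\varepsilon\}.
$$
Cutoff for a sequence of chains requires that $t_{\rm mix}(\varepsilon)/t_{\rm mix}(1/2)\to1$ for every fixed $\varepsilon\in(0,1)$.

### Previous results

Benjamini, Dikstein, Gross and Zhukovskii [5] studied versions of the model in which the two halves may be dependent. One example is the *duplicube*, whose halves are identical. They observed that the lazy mixing time lies between order $n$ and order $n\log n$, and asked whether it is $o(n\log n)$.

Baran and Šarković [3, Theorem 1] answered this for $G^{(n)}$. They proved that, with high probability, both walks have $t_{\rm mix}(\varepsilon)=\Theta_\varepsilon(n)$ for all $\varepsilon\in(0,1)$, and neither has cutoff. To our knowledge theirs is the only previous proof. It couples neighbourhoods in the graph to truncated random quasi-trees, proves entropy concentration on these trees, and applies a concentration inequality for random matchings. This bounds the hitting times of large sets. The passage to mixing times uses the theory of Basu, Hermon and Peres [4], together with a separate argument that the graph is far from bipartite.

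### What is new

We prove the following stronger statement without any of these tools. The constants are not optimised.

**Theorem 1.** *Let $n\ge4$. Fix any two twisted $(n-1)$-cubes and join them by a uniformly random perfect matching. With probability at least $1-32\cdot2^{-n/4}$, both the simple and the lazy walk satisfy, for all $\varepsilon\in(0,1)$:*

* **(a)** $t_{\rm mix}(\varepsilon)\le 22n\,\lceil 2^{31}\ln(1/\varepsilon)\rceil$;
* **(b)** $t_{\rm mix}(\varepsilon)\ge \frac{1-\varepsilon}{2k}\,n$, *provided that* $n\ge k:=\lceil\log_2\frac{2}{1-\varepsilon}\rceil$;
* **(c)** $t_{\rm mix}(\varepsilon)\ge\frac n4\log_2\frac1{2\varepsilon}$.

*In particular, on this event $t_{\rm mix}(\varepsilon_0)\ge2\,t_{\rm mix}(1/2)$ for an absolute constant $\varepsilon_0>0$, so there is no cutoff.*

Conditioning on the two halves of $G^{(n)}$ gives [3, Theorem 1] in full. The same conditioning applies to the duplicube and to the other dependent models of [5]. The failure probabilities are summable, so the conclusions hold almost surely for all large $n$.

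The proof of (a) has three steps.

1. The walk inside any twisted cube has few eigenvalues near $\pm1$. This is deterministic (Lemma 2).
2. Consequently, the operation "walk $n$ steps inside a half, cross the random matching, walk $n$ steps inside the other half" shrinks functions with mean zero on each half by a factor $N^{-1/3}$ (Lemma 3).
3. After three or four such operations the error is at most $1/N$. This gives a lower bound of order $1/N$ on every entry of $P^{11n}$ (Lemma 4).

A bound on every entry deals with the worst starting point and with periodicity at the same time.

The idea of revealing the last matching after everything else also appears in [3]. Aragão, Collares, Dahia and Marciano [2] combined a deterministic estimate inside the halves with the randomness of the matching in order to find the diameter.

Section 3, which is not needed for Theorem 1, gives short proofs of the other two theorems of [3] and strengthens one of them.

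**Notation.** We write $\|\cdot\|$ for the Euclidean norm and the associated operator norm. Every real matrix $T$ satisfies $\max_{x,y}T(x,y)^2\le\|T\|^2\le\sum_{x,y}T(x,y)^2$. We also use the inequality $1-u\ge4^{-u}$ for $0\le u\le1/2$.

## 2. Proof of Theorem 1

### 2.1. A trace bound

Put $\gamma=1+e^{-4}$.

**Lemma 2.** *If $A$ is the adjacency matrix of any twisted $d$-cube, and $s\ge d\ge1$ are integers, then $\operatorname{tr}\big[(A/d)^{2s}\big]\le2\gamma^d$.*

*Proof.* Write $A=B+M$, where $B=A_0\oplus A_1$ is the adjacency matrix of the two halves and $M$ is that of the matching between them. Since $M^2=I$, we have $e^{\theta M}=(\cosh\theta)I+(\sinh\theta)M$ for real $\theta$. Since $e^{\theta B}$ preserves the halves and $M$ exchanges them, $\operatorname{tr}(e^{\theta B}M)=0$.

The Golden–Thompson inequality [8, 12] states that $\operatorname{tr}e^{X+Y}\le\operatorname{tr}(e^Xe^Y)$ for real symmetric matrices $X,Y$. It gives
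$$
\operatorname{tr}e^{\theta A}\le\cosh\theta\cdot\operatorname{tr}e^{\theta B}
=\cosh\theta\,\big(\operatorname{tr}e^{\theta A_0}+\operatorname{tr}e^{\theta A_1}\big). \tag{1}
$$
(The Appendix proves (1) directly.) By induction from $d=0$, we obtain $\operatorname{tr}e^{\theta A}\le(2\cosh\theta)^d$.

Each eigenvalue $\lambda$ of $A$ satisfies $|\lambda|\le d$. Using $u\le e^{u-1}$,
$$
(\lambda/d)^{2s}\le(|\lambda|/d)^{2d}\le e^{2|\lambda|-2d}\le e^{-2d}\big(e^{2\lambda}+e^{-2\lambda}\big).
$$
Summing over the eigenvalues gives at most $2e^{-2d}(2\cosh2)^d=2\gamma^d$. ∎

### 2.2. One crossing of the random matching

We now work in the setting of Theorem 1. Let $V_0,V_1$ be the vertex sets of the halves, each of size $m=N/2$. Let $\sigma:V_0\to V_1$ be the random matching and $M$ its adjacency matrix. Let $Q=Q_0\oplus Q_1$ be the transition matrix of the simple random walk inside the halves. Then $Q$ is deterministic and symmetric, $\|Q\|=1$, and
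$$
P=\Big(1-\frac1n\Big)Q+\frac1nM. \tag{2}
$$

Let $J(x,y)=1/m$ if $x$ and $y$ lie in the same half, and $J(x,y)=0$ otherwise. This is the orthogonal projection onto the functions that are constant on each half. It satisfies $QJ=JQ=J$ and $MJ=JM$. Define
$$
W=Q^nMQ^n(I-J).
$$

**Lemma 3.** $\ \mathbb P\big(\|W\|>N^{-1/3}\big)\le32N^{-1/4}$.

*Proof.* We use the classical variance formula for a random permutation (see, for example, [9]). If $a\in\mathbb R^{V_0}$ and $b\in\mathbb R^{V_1}$ each have sum zero, then
$$
\mathbb E\Big[\Big(\sum_{u\in V_0}a_ub_{\sigma(u)}\Big)^2\Big]=\frac{\|a\|^2\|b\|^2}{m-1}. \tag{3}
$$
To check this, expand the square and use
$$
\mathbb E\,b_{\sigma(u)}^2=\frac{\|b\|^2}{m},\qquad
\mathbb E\,b_{\sigma(u)}b_{\sigma(v)}=-\frac{\|b\|^2}{m(m-1)}\quad(u\ne v),\qquad
\sum_{u\ne v}a_ua_v=-\|a\|^2.
$$

Let $K=Q^n(I-J)=Q^n-J$. Since $I-J$ is a projection commuting with $Q$ and $M$, we have $W=KMK$. The matrix $K$ is deterministic and symmetric. Its row $K_x$ is supported on the half containing $x$ and has sum zero. As $K^2=Q^{2n}-J$, Lemma 2 gives
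$$
\sum_{x\in V_i}\|K_x\|^2=\operatorname{tr}Q_i^{2n}-1\le2\gamma^n\qquad(i=0,1).
$$

The matrix $W$ is symmetric, and $W(x,y)=0$ when $x$ and $y$ lie in the same half. For $x\in V_0$ and $y\in V_1$,
$$
W(x,y)=\sum_{u\in V_0}K_x(u)\,K_y(\sigma(u)).
$$
By (3) and the bound $m-1\ge N/4$,
$$
\mathbb E\|W\|^2\le\sum_{x,y}\mathbb E\,W(x,y)^2
=2\sum_{x\in V_0}\sum_{y\in V_1}\frac{\|K_x\|^2\|K_y\|^2}{m-1}
\le\frac{32\gamma^{2n}}{N}.
$$
Since $2e^{-4}<(\ln2)/12$, we have $\gamma^{2n}\le N^{1/12}$. Markov's inequality now bounds the probability in question by $32N^{1/12-1+2/3}=32N^{-1/4}$. ∎

The rest of the proof is deterministic.

### 2.3. Three or four crossings

**Lemma 4.** *If $\|W\|\le N^{-1/3}$, then $P^{11n}(x,y)\ge4^{-15}/N$ for all vertices $x,y$.*

*Proof.* Take $r=3$ if $x$ and $y$ lie in different halves, and $r=4$ otherwise. Expand $P^{11n}$ using (2). All the resulting terms have nonnegative entries. Keep only the words
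$$
T=Q^{s_0}MQ^{s_1}M\cdots MQ^{s_r},\qquad s_0+\dots+s_r=11n-r,\qquad\text{all }s_i\ge2n.
$$

For such a word $TJ=M^rJ$, and the $(x,y)$ entry of this matrix is $2/N$ by the choice of $r$. Since $I-J$ is a projection commuting with $Q$ and $M$,
$$
T(I-J)=Q^{s_0-n}\,W\,Q^{s_1-2n}\,W\cdots Q^{s_{r-1}-2n}\,W\,Q^{s_r-n}.
$$
This matrix has norm at most $\|W\|^r\le1/N$, so its entries are at least $-1/N$. Hence $T(x,y)\ge2/N-1/N=1/N$.

The number of words kept is
$$
\binom{11n-2n(r+1)}{r}\ge\binom nr\ge\Big(\frac nr\Big)^r\ge4^{-4}n^r.
$$
Each has coefficient $n^{-r}(1-1/n)^{11n-r}\ge4^{-11}n^{-r}$. Multiplying the three bounds proves the lemma. ∎

### 2.4. Conclusion

Assume that $\|W\|\le N^{-1/3}$. By Lemma 3, this event has the probability claimed in Theorem 1.

**Proof of (a).** Multiplying on the left by a stochastic matrix preserves a uniform lower bound on the entries. So Lemma 4 gives $P^t(x,y)\ge4^{-15}/N$ for all $t\ge11n$. In the expansion
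$$
\Big(\frac{I+P}2\Big)^{22n}=\sum_{t=0}^{22n}2^{-22n}\binom{22n}{t}P^t,
$$
the terms with $t\ge11n$ carry at least half of the weight. Thus, for both $R=P$ and $R=(I+P)/2$, every entry of $R^{22n}$ is at least $\delta/N$, where $\delta=2^{-31}$.

We finish with Doeblin's classical argument. Write $R^{22n}=\delta U+(1-\delta)S$, where every entry of $U$ is $1/N$ and $S$ is doubly stochastic. Since $US=SU=UR=U^2=U$,
$$
R^{22nj+i}-U=(1-\delta)^j\,(S^jR^i-U)\qquad(i,j\ge0). \tag{4}
$$
Therefore $\Delta(22nj)\le(1-\delta)^j\le e^{-\delta j}$, which gives (a).

**Proof of (b).** Each step leaves the current $(n-k)$-block with probability at most $k/n$. The starting block has stationary measure $2^{-k}\le(1-\varepsilon)/2$. Hence
$$
\Delta(t)\ge1-\frac{kt}{n}-\frac{1-\varepsilon}2,
$$
and $\Delta(t)\le\varepsilon$ forces $t\ge(1-\varepsilon)n/(2k)$.

**Proof of (c).** Independently of the past, each step changes halves with probability $p$, where $p=1/n$ for the simple walk and $p=1/(2n)$ for the lazy walk. At time $t$ the walk is therefore in its starting half with probability $\frac12+\frac12(1-2p)^t$. So
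$$
\Delta(t)\ge\tfrac12(1-2/n)^t\ge\tfrac12\,2^{-4t/n},
$$
which gives (c).

**No cutoff.** By (a), $t_{\rm mix}(1/2)\le Cn$ for an absolute constant $C$. By (c), the choice $\varepsilon_0=2^{-8C-1}$ gives $t_{\rm mix}(\varepsilon_0)\ge2Cn\ge2\,t_{\rm mix}(1/2)$. This completes the proof of Theorem 1. ∎

## 3. Cover time and chromatic number

Baran and Šarković also proved that, with high probability, the cover time of $G^{(n)}$ has order $n2^n$ [3, Theorem 2]. This follows quickly from (4).

**Corollary 5.** *In the setting of Theorem 1, with probability at least $1-32\cdot2^{-n/4}$, both walks have cover time $\Theta(n2^n)$.*

*Proof.* The cover time of the lazy walk is twice that of the simple walk, so take $R=P$. Assume that $\|W\|\le N^{-1/3}$. The hitting time $\tau_y$ of a vertex $y$ satisfies the standard identity [1, Chapter 2]
$$
\mathbb E_x\tau_y=N\sum_{t\ge0}\big(P^t(y,y)-P^t(x,y)\big).
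$$
The entries of $P$ lie in $[0,1/n]$, and hence so do those of $S^jP^i$ for $i\ge1$. By (4), the term with $t=22nj+i$ and $1\le i\le22n$ is at most $(1-\delta)^j/n$. Thus $\mathbb E_x\tau_y\le(1+22/\delta)N$.

Matthews' inequality [10] bounds the cover time by $(1+\ln N)\max_{x,y}\mathbb E_x\tau_y$, which is $O(n2^n)$. Conversely, by Feige's theorem [7], every connected graph on $N$ vertices has cover time at least $(1-o(1))N\ln N$. ∎

Theorem 3 of [3] states that $\chi(G^{(n)})\to\infty$ in probability, and that paper asks for a quantitative lower bound. A first moment argument gives the correct order. Here we do use the independence of all the matchings.

**Proposition 6.** *With high probability, $\dfrac{n}{2\ln n}\le\chi(G^{(n)})\le(1+o(1))\dfrac n{\ln n}$.*

*Proof.* A triangle meeting both halves would contain two matching edges with a common endpoint. So, by induction, twisted cubes are triangle-free. Molloy [11] proved that triangle-free graphs of maximum degree $n$ have chromatic number at most $(1+o(1))n/\ln n$. This is the upper bound.

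For the lower bound, fix a set $D$ of $\ell=\lceil2N(\ln n)/n\rceil$ vertices and put $\rho=\ell/N$. Let $q_k$ be the average, over the $k$-blocks, of the squared density of $D$ in the block. Then $q_0=\rho$, and $q_k\ge\rho^2$ by convexity.

Consider a $k$-block whose halves have size $h=2^{k-1}$, and let $a$ and $b$ be the densities of $D$ in these halves. Revealing partners one at a time shows that the matching between them has no edge inside $D$ with probability at most $(1-b)^{ah}\le e^{-abh}$. Since $ab=2\big(\frac{a+b}2\big)^2-\frac{a^2+b^2}2$, the sum of $abh$ over all blocks with $1\le k\le n$ equals
$$
\frac N2\sum_{k=1}^n(2q_k-q_{k-1})
=\frac N2\Big(\sum_{k=1}^nq_k+q_n-q_0\Big)
\ge\frac N2(n\rho^2-\rho)\ge\ell\Big(\ln n-\frac12\Big).
$$
By independence of the matchings, $D$ is an independent set with probability at most $(\sqrt e/n)^\ell$.

There are $\binom N\ell\le(e/\rho)^\ell\le\big(\frac{en}{2\ln n}\big)^\ell$ choices of $D$. So an independent set of size $\ell$ exists with probability at most $\big(\frac{e^{3/2}}{2\ln n}\big)^\ell=o(1)$. If none exists, every colour class in a proper colouring has fewer than $2N(\ln n)/n$ vertices. ∎

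## Appendix: a direct proof of (1)

We include this so that the proof of Theorem 1 depends on no cited result. Fix $\theta$, and put $H=\theta B+zM$ and $F(z)=\operatorname{tr}e^H$ for real $z$. Then $F'(z)=\operatorname{tr}(Me^H)$, so $F'(0)=0$.

Work in an orthonormal eigenbasis of $H$, with eigenvalues $h_i$. Since $M$ is symmetric and orthogonal, the matrix with entries $(M_{ij})^2$ is doubly stochastic. The formula $\frac{d}{dz}e^H=\int_0^1e^{uH}Me^{(1-u)H}\,du$ and convexity of the exponential give
$$
F''(z)=\sum_{i,j}(M_{ij})^2\int_0^1e^{uh_j+(1-u)h_i}\,du
\le\sum_{i,j}(M_{ij})^2\,\frac{e^{h_i}+e^{h_j}}2=F(z).
$$
Hence $g(z)=F'(z)\cosh z-F(z)\sinh z$ is nonincreasing, with $g(0)=0$. The derivative of $F(z)/\cosh z$ is $g(z)/\cosh^2z$, so this ratio is largest at $z=0$. Therefore $F(\theta)\le F(0)\cosh\theta$, which is (1). ∎
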